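\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=purple]{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
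\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}#1}
\theoremstyle{named}
\newtheorem*{namedtheorem}{}
\numberwithin{equation}{section}

\title{The number fields of Baum--Bott residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which fields are generated by the higher Baum--Bott residues of a holomorphic foliation along a non-degenerate component of its singular set.

Let $q$ be the codimension of the foliation, let $P$ be a rational Chern polynomial of weight $d\geq q+2$, and let $j$ be the least index with $P(c_1,\dots,c_j,0,\dots,0)\neq 0$. We prove that, on any complex manifold, the residue of $P$ is a homology class defined over a number field of degree at most $1+(q-j)/(d-q-1)$. Conversely, every number field satisfying this bound is generated by a residue of $P$ on a projective manifold.

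In particular, the rationality conjecture of Baum and Bott holds for $P$ along all non-degenerate components if and only if $d+j\geq 2q+2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

Let $\F$ be a singular holomorphic foliation of codimension $q$ on a complex $n$-manifold $X$, and let $P\in\QQ[c_1,\dots,c_q]$ be a non-zero homogeneous polynomial of weight $d>q$, where $c_i$ has weight $i$. By Bott's vanishing theorem, the characteristic class of the normal sheaf defined by $P$ vanishes on the regular locus. Baum and Bott \cite{BB72} localized this class: they attached to every compact connected component $Z$ of the singular set a \emph{residue}
\[
\Res_P(\F,Z)\in H_{2(n-d)}(Z;\CC).
\]
In weight $d=q+1$ the residues vary continuously with the foliation. For $d\geq q+2$ they are rigid, and Baum and Bott conjectured that they are then rational \cite[(0.50)]{BB72}.

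Corr\^ea and Seade \cite{CS26} recently proved this conjecture for $q=1$ and disproved it for every $q\geq2$, by means of a residue of weight $q+2$ involving $\sqrt2$. They also showed that it does hold for some polynomials, for instance for all those of weight greater than $3q$. This leaves open the problem of finding the correct statement.

\begin{question}\label{question}
For which polynomials $P$ is the rationality conjecture true? For the other polynomials, which irrationalities occur?
\end{question}

In this paper we answer both parts of Question \ref{question} for the following class of singularities, the foliated analogue of the non-degenerate zero manifolds of vector fields in \cite{Bot67}.

\begin{definition}\label{def:nondeg}
A compact connected component $Z$ of the singular set is \emph{non-degenerate} of codimension $r\geq2$ if around each of its points there are coordinates $(u,t,z)\in\CC^{n-q-1}\times\CC^{b}\times\CC^{r}$, with $b=q+1-r$, such that:
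\begin{enumerate}
\item $Z=\{z=0\}$;
\item the tangent sheaf of $\F$ is generated by the $\partial_{u_i}$ and a vector field
\[
v=\sum_l f_l(t,z)\,\partial_{z_l}+\sum_i g_i(t,z)\,\partial_{t_i}
\]
that vanishes on $Z$;
\item the matrix $\Lambda(t)=\partial_zf(t,0)$ is invertible.
\end{enumerate}
Such coordinates are called \emph{adapted}.
\end{definition}

Any codimension $2\leq r\leq q+1$ is allowed, and we make no assumption on resonances or on Jordan blocks. We will see that the ratios of the eigenvalues of $\Lambda(t)$ are constant on $Z$. They generate a subfield $K_Z\subset\CC$, the \emph{eigenvalue field} of $Z$.

The answer to Question \ref{question} depends on $P$ only through its weight $d$ and the index
\[
j=j(P):=\min\{i : P(c_1,\dots,c_i,0,\dots,0)\neq0\}.
\]
For a monomial, this is the largest index that appears in it.

\begin{namedtheorem}[Theorem \ref{thm:bound}]
Let $d\geq q+2$ and let $Z$ be a non-degenerate component of codimension $r$. Then $\Res_P(\F,Z)$ lies in $H_{2(n-d)}(Z;K_Z)$. If it is not rational, then $K_Z$ is a number field and
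\[
[K_Z:\QQ]\;\leq\;1+\frac{q-\max(j,r-1)}{d-q-1}\;\leq\;1+\frac{q-j}{d-q-1}.
\]
\end{namedtheorem}

The manifold $X$ need not be algebraic or K\"ahler, and the statement concerns the entire homology class. The bound arises as follows. The first-order neighbourhood of $Z$ forces relations among the Chern classes of its normal bundle, with coefficients in $K_Z$. Chern classes are rational, so they also satisfy all the conjugate relations. When there are too many conjugates, these relations kill the part of the residue that depends on the eigenvalues.

\subsection{Realizing number fields}
No restriction other than the degree is present. The field does not have to be real, for example, nor Galois over $\QQ$.

\begin{namedtheorem}[Theorem \ref{thm:realization}]
Let $d\geq q+2$, let $j+1\leq r\leq q+1$, and let $K\subset\CC$ be a number field with
\[
[K:\QQ]\leq 1+\frac{q+1-r}{d-q-1}.
\]
Then there is a codimension $q$ foliation $\F$ on a projective $d$-manifold, all of whose singular components are non-degenerate of codimension $r$, such that the number $\Res_P(\F,Z)$ generates $K$ for one of these components $Z$.
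\end{namedtheorem}

Taking $r=j+1$, we see that the fields generated by the numerical residues of $P$ along non-degenerate components are exactly the number fields of degree at most $1+(q-j)/(d-q-1)$. Asking when this bound is smaller than $2$ gives the range of validity of the conjecture.

\begin{namedtheorem}[Corollary \ref{cor:classification}]
A polynomial $P$ of weight $d\geq q+2$ has rational residues along all non-degenerate components if and only if each of its monomials is divisible by some $c_i$ with $i\geq 2q+2-d$. Every other polynomial of weight $d\geq q+2$ has an irrational residue on a projective manifold.
\end{namedtheorem}

Thus the conjecture fails in every weight from $q+2$ to $2q$. In weight $q+2$ it fails for every polynomial that is not a multiple of $c_q$.

\begin{remark}
Theorem \ref{thm:bound} is proved only for non-degenerate components. We do not claim an upper bound for degenerate ones, so for arbitrary singularities we settle only the negative half of Question \ref{question}.
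\end{remark}

\subsection{Relation to other work}
The closest work is \cite{CS26}. Its Theorem B gives a residue of $c_1^4$ in $\QQ(\sqrt2)\setminus\QQ$, along a non-degenerate component with $q=r=2$. The idea behind that example is to lift a linear foliation of an abelian surface to a projective bundle, modulo a diagonal vertical vector field. Our Section \ref{sec:realization} generalizes that construction. The case $r=q+1$ of Theorem \ref{thm:bound}, in which the residue is always rational, is contained in \cite[Theorem C]{CS26}.

For arbitrary singularities, \cite[Theorem D]{CS26} proves rationality for products of two polynomials of weight greater than $q$. Moreover, \cite[Theorem E]{CS26} shows that on a projective variety the pairings of higher residues with algebraic cycles are algebraic numbers, lying in any field of definition of the data. That result concerns neither the remaining coordinates of the residue nor non-algebraic manifolds, and it gives no bound in terms of $P$ and $q$.

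Our residue formula (Proposition \ref{prop:formula}) is a foliated version of Bott's formula \cite{Bot67}, and its proof ends with his transgression argument. Lemma \ref{lem:apolarity} is a simple instance of Macaulay duality for fat points, as in Emsalem and Iarrobino \cite{EI95}.

\section{Localized Chern classes}\label{sec:localized}

This section recalls the definition of the residue and records when two connections define the same localized class. All differential forms are complex valued.

Let $V$ be a manifold, $Z\subset V$ a closed subset, and $U=V\setminus Z$. We represent classes in $H^*(V,U;\CC)$ by pairs $(\omega,\tau)$, where $\omega$ is a closed form on $V$ and $\tau$ is a primitive of $\omega|_U$. The total Chern form of a connection with curvature $R$ is $\det(1+\frac{i}{2\pi}R)$.

Given two connections, $\CS_P(\nabla,\nabla')$ denotes the Chern--Simons form of the segment joining them. It satisfies $d\CS_P(\nabla,\nabla')=P(\nabla')-P(\nabla)$, and it is additive under concatenation up to exact forms.

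\begin{definition}
Let $W\to V$ be a complex vector bundle, and let $\nabla$ be a connection on $W|_U$ with $P(\nabla)=0$. The \emph{localized class} of $(W,\nabla)$ is
\[
\alpha_P(W,\nabla):=\big[\big(P(\nabla^0),\CS_P(\nabla,\nabla^0)\big)\big]\in H^{2d}(V,U;\CC),
\]
where $\nabla^0$ is any connection on $W$.
\end{definition}

By additivity, this class is independent of $\nabla^0$, and $\alpha_P(W,\nabla)=\alpha_P(W,\nabla')$ whenever $\CS_P(\nabla,\nabla')=0$. It commutes with pullback and varies continuously in smooth families. The same definition applies to a formal difference of two bundles.

\begin{lemma}\label{lem:invariance}
Let $\J$ be a differential ideal of forms on a dense open subset of $U$, with $\J^{q+1}=0$. Let $\nabla,\nabla'$ be connections on $W|_U$ whose curvatures lie in $\J$. Then $P(\nabla)=P(\nabla')=0$. Moreover, $\alpha_P(W,\nabla)=\alpha_P(W,\nabla')$ in each of the following cases:
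\begin{itemize}
\item[a)] $\nabla\equiv\nabla'$ modulo $\J$;
\item[b)] modulo $\J$, both connections preserve a flag of subbundles of $W|_U$ and induce the same connections on its graded pieces.
\end{itemize}
\end{lemma}
\begin{proof}
A form that vanishes on a dense open set is zero. In case a), every connection on the segment has curvature in $\J$. Hence $P(\nabla)$, $P(\nabla')$ and $\CS_P(\nabla,\nabla')$ all lie in $\J^d=0$.

In case b), split the flag. By a), we may alter the connections so that they preserve the flag exactly and have the same diagonal blocks. Then $\nabla'-\nabla$ is strictly block triangular, and the curvatures along the segment are block triangular. An invariant polynomial in block triangular matrices depends only on their diagonal blocks, so $\CS_P(\nabla,\nabla')=0$.
\end{proof}

Now let $\F$ be a foliation whose tangent sheaf is a vector bundle $A$ on a neighbourhood $V$ of $Z$ containing no other singular points. On $U$ we have the exact sequence
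\begin{equation}\label{eq:sequence}
0\to A\to TX\to N\to0.
\end{equation}
Let $\J$ be the ideal generated by the $(1,0)$-forms that annihilate $A$. It is a differential ideal and $\J^{q+1}=0$. A connection on $N$ is \emph{basic} if it is compatible with the holomorphic structure and satisfies $\nabla_a[w]=[[a,w]]$ for holomorphic sections $a$ of $A$ and $w$ of $TX$. In Frobenius coordinates this says that the connection matrix lies in $\J$, so the curvature lies in $\J$ as well.

Choose connections on $A|_U$ and $TX|_U$ that are compatible with \eqref{eq:sequence} and induce a basic connection on $N$. By definition \cite{BB72} (see also \cite[Section 2]{CS26}), $\Res_P(\F,Z)$ is the Alexander dual of the resulting localized class of $TX-A$.

Suppose that $Z$ is smooth of codimension $r$ and that $V$ is a tubular neighbourhood. Integration over the fibres of a disc bundle $B$ and of its boundary $S$,
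\[
(\omega,\tau)\mapsto\int_{B/Z}\omega-\int_{S/Z}\tau,
\]
identifies $H^{2d}(V,U;\CC)$ with $H^{2(d-r)}(Z;\CC)$. We write $\res_P(\F,Z)$ for the image of the localized class, so that $\Res_P(\F,Z)=\res_P(\F,Z)\cap[Z]$.

\section{Non-degenerate components}\label{sec:nondeg}

Throughout this section $Z$ is a non-degenerate component of codimension $r$, with normal bundle $\pi:E\to Z$. We compute its residue from first-order data along $Z$, and we find the relations that these data impose on Chern classes.

\subsection{First-order data}\label{ssec:firstorder}
The tangent sheaf of $\F$ is a vector bundle $A$ near $Z$. The kernel of $A|_Z\to TX|_Z$ is a line bundle $L$, locally generated by $v$. Its image is the tangent bundle of a regular foliation $\G$ on $Z$ of codimension $b$, locally generated by the $\partial_{u_i}$. We write $N_\G$ for the normal bundle of $\G$, and $\I$ for the ideal of forms on $Z$ locally generated by the $dt_i$. Thus $\I^{b+1}=0$. We fix a basic connection $\nabla^\G$ on $N_\G$.

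Sections of $A$ are tangent to $Z$, so they act on $E$ by the Lie bracket. This action is $\OO$-linear in the section. The vector field $v$ acts by $-\Lambda(t)$, so these matrices define a holomorphic bundle map $L\to\End(E)$. Its determinant trivializes $L^{r}$. Hence, on a connected finite \'etale cover of $Z$, the bundle $L$ has a section for which this determinant is $1$.

The cover extends to a tubular neighbourhood, and $\res_P$ pulls back to the corresponding class upstairs. Pullback is injective on rational cohomology. So a class has coefficients in a given subfield of $\CC$ if and only if its pullback does. \emph{From now on we replace $Z$ by this cover.}

We then have a global holomorphic automorphism $\Lambda$ of $E$. After multiplying $v$ by a function of $t$, it is the matrix $\Lambda(t)$ in every adapted chart. Since $Z$ is compact and connected, the eigenvalues of $\Lambda$ are constant. In particular $K_Z$ is well defined, and $E$ is the direct sum of its generalized eigenbundles $E_a$. We write $\Lambda=\Lambda_s+\Lambda_n$ for the Jordan decomposition.

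\begin{lemma}\label{lem:connection}
There is a connection $\nabla$ on $E$, preserving each $E_a$, such that in the frame $(\partial_{z_l})$ of every adapted chart
\begin{equation}\label{eq:connection}
\nabla\equiv d-\beta\,\Lambda \pmod{\I}
\end{equation}
for some locally defined $(1,0)$-form $\beta$. In particular, $\nabla\Lambda\equiv0$, and the curvature of $\nabla$ is congruent to $-d\beta\,\Lambda$.
\end{lemma}
\begin{proof}
In an adapted chart, the trivial connection $d$ differentiates along $\partial_{u_i}$ by the action of $A$. A coordinate field $\partial_{u_i'}$ of another adapted chart is a combination of the $\partial_{u_i}$ and of $v$, and $v$ acts by $-\Lambda$. Hence the two trivial connections differ, modulo $\I$, by a $(1,0)$-form times $\Lambda$. A partition of unity now gives \eqref{eq:connection}.

The projections onto the $E_a$ are polynomials in $\Lambda(t)$ with constant coefficients, so they are parallel modulo $\I$. We may therefore replace $\nabla$ by its block diagonal part.
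\end{proof}

\subsection{The linear model}
The \emph{linear model} of $\F$ is the foliation $\F_0$ on the total space of $E$ generated, in adapted charts, by the $\partial_{u_i}$ and the vertical vector field $v_0=\Lambda z$. Here $z$ denotes the tautological section of $\pi^*E$. The proof below shows that these local definitions agree.

\begin{lemma}\label{lem:linear}
$\res_P(\F,Z)=\res_P(\F_0,Z)$.
\end{lemma}
\begin{proof}
Let $\mathcal{X}\to\CC$ be the deformation to the normal cone of $Z$ in $V$. Its fibre over $\epsilon\neq0$ is $V$, its fibre over $0$ is $E$, and it has coordinates $(u,t,\zeta,\epsilon)$ with $z=\epsilon\zeta$. Vector fields tangent to $Z$ lift to holomorphic vector fields along the fibres. The lift of $v$ is
\[
\sum_l\epsilon^{-1}f_l(t,\epsilon\zeta)\,\partial_{\zeta_l}+\sum_ig_i(t,\epsilon\zeta)\,\partial_{t_i},
\]
which equals $v_0$ at $\epsilon=0$. We obtain a holomorphic family of foliations $\F_\epsilon$, with tangent bundle the pullback of $A$. Near $Z\times\{0\}$ they are singular only along $\{\zeta=0\}$.

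Using Frobenius charts that have $\epsilon$ among their coordinates, and a partition of unity, we can choose all the connections of Section \ref{sec:localized} smoothly in $\epsilon$. Hence $\res_P(\F_\epsilon,Z)$ is continuous in $\epsilon$. For $\epsilon\neq0$ it equals $\res_P(\F,Z)$.
\end{proof}

Choose a Hermitian metric on $E$ for which the $E_a$ are orthogonal. On $E\setminus Z$ we define a $1$-form and a connection on $\pi^*E$ by
\begin{equation}\label{eq:theta}
\vartheta=\frac{\langle\nabla z,\Lambda z\rangle}{|\Lambda z|^2},\qquad \nabla^1=\pi^*\nabla-\vartheta\,\Lambda.
\end{equation}
From now on $\J$ denotes the ideal of $\F_0$. It contains $\pi^*\I$.

\begin{lemma}\label{lem:model}
The curvature of $\nabla^1$ lies in $\J$. Modulo $\J$, the connection $\nabla^1$ is unchanged if we change the metric, or change $\nabla$ by a form in $\I$. The localized class of $\F_0$ is
\begin{equation}\label{eq:model}
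\alpha_P\big(\pi^*(E\oplus N_\G),\ \nabla^1\oplus\pi^*\nabla^\G\big).
\end{equation}
\end{lemma}
\begin{proof}
Near a point of $E\setminus Z$, choose a holomorphic function $\varphi(t,z)$ with $v_0(\varphi)=1$. Then $dz\equiv d\varphi\,\Lambda z$ modulo $\J$. By \eqref{eq:connection} we get $\vartheta\equiv d\varphi-\beta$, and therefore
\begin{equation}\label{eq:local}
\nabla^1\equiv d-d\varphi\,\Lambda(t)\pmod{\J}.
\end{equation}
This proves the first two claims. It also shows that $\nabla^1v_0\equiv0$.

Write the tangent bundle of $\F_0$ as a smooth direct sum $A_1\oplus\CC v_0$. The summand $A_1$ projects isomorphically onto $T\G$. Hence it is a subbundle of $TE$, and it has a complement $W\cong\pi^*(E\oplus N_\G)$ containing the vertical bundle $\pi^*E$. If we use the same connection on $A_1$ in both terms of \eqref{eq:sequence}, its contribution cancels. So the localized class of $\F_0$ is $\alpha_P(W,\nabla^W)$, where $\nabla^W$ makes $v_0$ parallel and restricts to a basic connection on a complement of $v_0$, identified with $N$.

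Modulo $\J$, both $\nabla^W$ and $\nabla^1\oplus\pi^*\nabla^\G$ preserve the flag $\CC v_0\subset\pi^*E\subset W$. Both make $v_0$ parallel. On $\pi^*E/\CC v_0$ they agree by \eqref{eq:local}, because $[\partial_{u_i},\partial_{z_l}]=0$ and $[v_0,\partial_{z_l}]=-\Lambda\partial_{z_l}$. On $\pi^*N_\G$ both make the $\partial_{t_i}$ parallel. We conclude by Lemma \ref{lem:invariance} b).
\end{proof}

\subsection{Removing the nilpotent part}
The Jordan type of $\Lambda$ may jump along $Z$. We deal with this by a modification, which is harmless since we are computing cohomology classes.

\begin{lemma}\label{lem:nilpotent}
There are a modification $\mu:Y\to Z$, with $Y$ a compact complex manifold, and a connection $\nabla_0$ on $\mu^*E$ preserving each $\mu^*E_a$, with the following properties.
\begin{itemize}
\item[a)] On a dense open subset of $Y$, the curvature of $\nabla_0$ is locally congruent, modulo $\I$, to a scalar $2$-form times $\Lambda_s$.
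\item[b)] The pullback of the class \eqref{eq:model} is given by the same formula, with $(\nabla,\Lambda)$ replaced by $(\nabla_0,\Lambda_s)$ in \eqref{eq:theta}.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Z^\circ$ be the Zariski open set on which all powers of $\Lambda_n$ have maximal rank. The kernels of these powers define a meromorphic section of a flag bundle over $Z$. Let $Y$ be a resolution of the closure of its graph that is an isomorphism over $Z^\circ$ \cite{BM97}. On $Y$ the kernels extend to a flag of subbundles $E^1\subset E^2\subset\cdots$ of $\mu^*E$. This flag is preserved by $\Lambda_s$, and $\Lambda_nE^k\subset E^{k-1}$. Split it smoothly, compatibly with the $E_a$.

Since $\nabla\Lambda_n\equiv0$, the connection $\nabla$ preserves the flag modulo $\I$ over $Z^\circ$. By Lemmas \ref{lem:model} and \ref{lem:invariance} a), replacing $\mu^*\nabla$ by its block triangular part $\nabla'$ does not change the localized class.

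Let $g_\epsilon$ act by $\epsilon^{-k}$ on the $k$-th summand, and put $(\nabla_\epsilon,\Lambda_\epsilon)=g_\epsilon(\nabla',\Lambda)g_\epsilon^{-1}$. For $\epsilon>0$ this pair is isomorphic to $(\nabla',\Lambda)$. The isomorphism changes the metric, but again this does not affect the localized class. The family extends smoothly to $\epsilon=0$, where $\Lambda_0=\Lambda_s$ and $\nabla_0$ is the block diagonal part of $\nabla'$. So b) follows by continuity. Finally, the curvature of $\nabla_0$ is the block diagonal part of the curvature of $\nabla'$, so a) follows from Lemma \ref{lem:connection}.
\end{proof}

The map $\mu$ has degree one, so $\mu^*$ is injective on cohomology. Identities in $H^*(Z;\CC)$ may therefore be checked on $Y$.

\subsection{The residue formula}
Let $y=(y_1,\dots,y_b)$ be the Chern roots of $N_\G$. Let $x=(x_1,\dots,x_r)$ list the Chern roots of the bundles $E_a$, and let $\lambda=(\lambda_1,\dots,\lambda_r)$ list the corresponding eigenvalues. Write $\mathfrak{S}$ for the group of permutations of $\{1,\dots,r\}$ that fix $\lambda$. An $\mathfrak{S}$-invariant polynomial in $x$ is then a polynomial in the Chern classes of the $E_a$. We write $P(y,z)$ for the result of substituting for each $c_i$ the $i$-th elementary symmetric function of the $q+1$ variables $(y,z)$.

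\begin{proposition}\label{prop:formula}
We have
\begin{equation}\label{eq:formula}
\res_P(\F,Z)=\left[\frac{P(y,\lambda+x)}{\prod_{l=1}^r(\lambda_l+x_l)}\right]_{d-r},
\end{equation}
where the bracket denotes the term of degree $d-r$ in the Taylor expansion in $(x,y)$.
\end{proposition}
\begin{proof}
By the three previous lemmas it suffices to compute \eqref{eq:model} on $Y$. So we may assume that $\Lambda$ acts on $E_a$ by a scalar $\lambda_a$ and that it is parallel.

Put $\eta=\vartheta/2\pi i$ and expand $P(y,\lambda w+x)=\sum_kP_k\,w^k$. The normalized curvature of $\pi^*\nabla-\epsilon\vartheta\Lambda$ is $\frac{i}{2\pi}R+\epsilon\,d\eta\,\Lambda$. Hence the Chern--Simons form from the pulled back connection to the one in \eqref{eq:model} is $\sum_{k\geq1}P_k\,\eta\,(d\eta)^{k-1}$, where $P_k$ stands for its Chern--Weil form. The characteristic form of the pulled back connection has zero fibre integral. It follows that
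\begin{equation}\label{eq:sum}
\res_P(\F,Z)=\sum_{k\geq1}P_k\,s_{k-1},\qquad s_k:=\int_{S/Y}\eta\,(d\eta)^{k},
\end{equation}
where $S$ is the unit sphere bundle of $E$. We claim that $s_k$ is closed, and that its class is the coefficient of $w^{-1}$ in the expansion of $w^k/\prod_l(\lambda_lw+x_l)$ at $w=\infty$.

Let $\xi_a$ be the vector field of period $1$ that rotates $E_a$. The complex vector field $\xi=\sum_a\lambda_a\xi_a$ is tangent to the fibres of $S$ and nowhere zero. Therefore every form annihilated by $\iota_\xi$ has zero fibre integral. The form $\eta$ is invariant under all the $\xi_a$ and satisfies $\eta(\xi)=1$. So $\iota_\xi d\eta=0$, and $s_k$ is closed.

If $\eta$ varies among invariant forms with $\eta(\xi)=1$, the derivative of $\eta(d\eta)^k$ is $(k+1)\dot\eta(d\eta)^k$ plus an exact form. Since $\dot\eta(\xi)=0$, the class of $s_k$ does not change. We may thus take
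\[
\eta=\frac1{2\pi i}\sum_a\lambda_a^{-1}\langle\nabla z_a,z_a\rangle,
\]
where $z_a$ is the component of $z$ in $E_a$. This shows that $[s_k]$ is a polynomial in the $\lambda_a^{-1}$. So is the claimed value, and it suffices to compare the two when all $\lambda_a$ are positive integers.

In that case $\xi$ generates a locally free circle action with connection form $\eta$. The connection $\pi^*\nabla-2\pi i\eta\Lambda$ and the nowhere vanishing section $z$ descend to the quotient orbifold. Hence the top Chern form $\prod_l(\lambda_l\,d\eta+x_l)$ is the differential of a basic form. If $\gamma$ is basic, then $\int_{S/Y}\eta\,d\gamma$ is exact, because $d\eta\wedge\gamma$ has zero fibre integral.

Consequently, the $H^*(Y)$-linear functional $w^k\mapsto[s_k]$ vanishes on the multiples of $\prod_l(\lambda_lw+x_l)$. It vanishes on $w^k$ for $k<r-1$ by degree, and its value on $w^{r-1}$ is $\int_{S^{2r-1}}\eta(d\eta)^{r-1}=1/\prod_l\lambda_l$. These properties determine the functional, and the claim follows.

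By \eqref{eq:sum}, $\res_P(\F,Z)$ is the coefficient of $w^0$ in $P(y,\lambda w+x)/\prod_l(\lambda_lw+x_l)$; the term $P_0$ contributes nothing to this coefficient. The expression is homogeneous of degree $d-r$ in $(w,x,y)$, which gives \eqref{eq:formula}.
\end{proof}

\subsection{Relations between Chern classes}
For a non-zero vector $p\in\CC^r$, let $I_p\subset\CC[x_1,\dots,x_r]$ be the ideal of the line $\CC p$. The following statement is the form that Bott vanishing takes on $Z$.

\begin{proposition}\label{prop:relations}
Let $Q(y)$ be a homogeneous symmetric polynomial of degree $\delta$, and let $g\in I_\lambda^k$ be homogeneous and $\mathfrak{S}$-invariant. If $\delta+k>b$, then $Q(y)g(x)=0$ in $H^*(Z;\CC)$.
\end{proposition}
\begin{proof}
Let $e=\deg g$. Since $g\in I_\lambda^k$, we can write $g(h\lambda+x)=\sum_{i\geq k}h^{e-i}g_i(x)$, with $g_i$ homogeneous of degree $i$ and $\mathfrak{S}$-invariant.

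We compute on $Y$, using $\nabla_0$ and $\nabla^\G$. On a dense open set, the normalized curvature of $\nabla_0$ is locally $h\Lambda_s+R'$, where $h$ is a $2$-form and $R'$ has entries in $\I$. As $\Lambda_s$ is scalar on each $E_a$, the Chern--Weil form of $g$ is $\sum_{i\geq k}h^{e-i}g_i(R')\in\I^k$. The Chern--Weil form of $Q$ lies in $\I^\delta$. Their product lies in $\I^{b+1}=0$.
\end{proof}

\section{The degree bound}\label{sec:bound}

We now apply field automorphisms of $\CC$ to the relations of Proposition \ref{prop:relations}. These automorphisms act only on the coefficients of cohomology classes and not on the manifold, which is why no algebraicity assumption on $X$ is needed. The next lemma measures how much the conjugate relations kill.

\begin{lemma}\label{lem:apolarity}
Let $p_1,\dots,p_m\in\CC^r$ be non-zero and pairwise non-proportional, and let $1\leq s\leq e<ms$. Then every homogeneous polynomial of degree $e$ lies in $\sum_aI_{p_a}^{\,e-s+1}$.
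\end{lemma}
\begin{proof}
Differentiation identifies the dual of the space of forms of degree $e$ with $\Sym^e(\CC^r)$. In a basis whose first vector is $p_a$, the degree $e$ part of $I_{p_a}^{\,e-s+1}$ is spanned by the monomials in which $x_1$ has exponent less than $s$. Its annihilator therefore consists of the multiples of $p_a^s$. An element that annihilates the whole sum is divisible by $(p_1\cdots p_m)^s$. This has degree $ms>e$, so the element is zero.
\end{proof}

\begin{theorem}\label{thm:bound}
Let $P$ have weight $d\geq q+2$, let $j=j(P)$, and let $Z$ be a non-degenerate component of codimension $r$. Then $\Res_P(\F,Z)\in H_{2(n-d)}(Z;K_Z)$. If this class is not rational, then $K_Z$ is a number field and
\[
[K_Z:\QQ]\leq1+\frac{q-\max(j,r-1)}{d-q-1}.
\]
\end{theorem}
\begin{proof}
The coefficients of the polynomial \eqref{eq:formula} are rational functions of $\lambda$ with rational coefficients, and they are homogeneous of degree zero. So they lie in $K_Z$, which proves the first claim.

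Put $s=d-q-1\geq1$. The orbit of the point $[\lambda]\in\PP^{r-1}$ under $\Aut(\CC)$ has $[K_Z:\QQ]$ elements if $K_Z$ is a number field, and it is infinite otherwise. Suppose that $K_Z$ is not a number field satisfying the stated bound. Then $\lambda$ has pairwise non-proportional conjugates $p_1,\dots,p_m$ with
\begin{equation}\label{eq:many}
ms>s+q-\max(j,r-1)=d-\max(j+1,r).
\end{equation}
We will show that the residue is rational.

Every monomial of $P$ is divisible by some $c_i$ with $i\geq j$. In terms of elementary symmetric functions, $e_i(y,z)=\sum_{l\leq r}e_{i-l}(y)e_l(z)$. The term with $l=r$ is divisible by $z_1\cdots z_r$, and the others have degree at least $j+1-r$ in $y$. Hence
\[
P(y,z)=z_1\cdots z_r\,P'(y,z)+\sum_\nu Q_\nu(y)G_\nu(z),\qquad \deg Q_\nu\geq j+1-r.
\]
Here all polynomials are rational, homogeneous, and symmetric in $y$ and in $z$ separately. Since $P'$ has degree $d-r$, the first summand contributes the rational class $P'(y,x)$ to \eqref{eq:formula}.

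Consider one of the remaining summands, and write $Q=Q_\nu$ and $\delta=\deg Q$. Its contribution has the form $Q(y)g(x)$, with $g$ an $\mathfrak{S}$-invariant form of degree $e=d-r-\delta$. If $\delta>b$, then $Q(y)=0$ by Proposition \ref{prop:relations}. Assume that $\delta\leq b$, so that $e-s=b-\delta\geq0$.

Let $\mathcal{K}$ be the kernel of the map $g\mapsto Q(y)g(x)$, from $\mathfrak{S}$-invariant forms of degree $e$ to $H^*(Z;\CC)$. By Proposition \ref{prop:relations}, it contains all such forms that lie in $I_\lambda^{\,e-s+1}$. The Chern classes of $N_\G$ and of the $E_a$ are rational, so the map is defined over $\QQ$ and $\mathcal{K}$ is stable under $\Aut(\CC)$. Therefore $\mathcal{K}$ contains the invariant forms of degree $e$ in each $I_{p_a}^{\,e-s+1}$.

We have $r+\delta\geq\max(j+1,r)$, so $e<ms$ by \eqref{eq:many}. Lemma \ref{lem:apolarity} writes $g$ as a sum of elements of the ideals $I_{p_a}^{\,e-s+1}$. The group $\mathfrak{S}$ fixes each $p_a$, so by averaging we may take these elements to be invariant. Hence $g\in\mathcal{K}$.

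We conclude that $\res_P(\F,Z)=P'(y,x)$, which is rational.
\end{proof}

\section{Realizing number fields}\label{sec:realization}

In this section we show that the bound is attained by every number field. The proof of Lemma \ref{lem:apolarity} tells us what to look for: the intersection numbers of the $x_l$ must be the coefficients of a polynomial divisible by the $s$-th power of a norm form. Trace forms on products of elliptic curves have this property.

Fix $P$, of weight $d\geq q+2$ and with $j=j(P)$, and an integer $r$ with $j+1\leq r\leq q+1$. Put $s=d-q-1$ and $e=d-r$. Let $K\subset\CC$ be a number field of degree $m$, with ring of integers $\OO_K$ and discriminant $\Delta_K$. We assume that $ms\leq e$, which is the same as $m\leq1+(q+1-r)/(d-q-1)$. Finally, choose distinct non-zero elements $\lambda_1,\dots,\lambda_r\in\OO_K$.

\subsection{The foliation}
Let $\Gamma=\OO_K^{\,s}\oplus\ZZ^{e-ms}$, a lattice of rank $e$. We write its elements as $\gamma=(\alpha,k)$, and define symmetric integral bilinear forms by
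\[
B_0(\gamma,\gamma')=\sum_{a=1}^s\Tr_{K/\QQ}(\alpha_a\alpha_a'),\qquad
B_l(\gamma,\gamma')=\sum_{a=1}^s\Tr_{K/\QQ}(\lambda_l\alpha_a\alpha_a')+k\cdot k'\quad(1\leq l\leq r).
\]
Extend them bilinearly to $\Gamma_\CC=\Gamma\otimes\CC$. The algebra $K\otimes_\QQ\CC$ is a product of copies of $\CC$, indexed by the embeddings of $K$. Let $G\subset(K\otimes_\QQ\CC)^s\subset\Gamma_\CC$ be the $s$-dimensional subspace that corresponds to the given inclusion $K\subset\CC$. Then
\begin{equation}\label{eq:eigen}
B_l(w,\cdot)=\lambda_l\,B_0(w,\cdot)\qquad\text{for all }w\in G.
\end{equation}

The torus $Z=\Gamma_\CC/(\Gamma\oplus i\Gamma)$ is a product of $e$ copies of $\CC/\ZZ[i]$. The Hermitian form $B_l(u,\bar u')$ has integral imaginary part on $\Gamma\oplus i\Gamma$. By the Appell--Humbert theorem \cite[Section 2.2]{BL04}, it is the Chern class of a line bundle $L_l$ on $Z$ with factor of automorphy
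\[
a_l(\gamma,u)=\chi_l(\gamma)\exp\big(\pi B_l(u,\bar\gamma)+\tfrac\pi2B_l(\gamma,\bar\gamma)\big),\qquad\gamma\in\Gamma\oplus i\Gamma,
\]
where $\chi_l$ is a semicharacter. Let $X$ be the bundle of lines in $\OO\oplus L_1\oplus\dots\oplus L_r$. It is a projective manifold of dimension $e+r=d$. It is the quotient of $\Gamma_\CC\times\PP^r$ by the action
\[
\gamma\cdot(u,z_1,\dots,z_r)=\big(u+\gamma,\ a_1(\gamma,u)z_1,\dots,a_r(\gamma,u)z_r\big),
\]
written here in affine coordinates.

\begin{lemma}\label{lem:foliation}
The constant vector fields $w\in G$ and the vector field $v=\sum_l\lambda_lz_l\partial_{z_l}$ generate a foliation on $\Gamma_\CC\times\PP^r$ that descends to a foliation $\F$ of codimension $q$ on $X$. Its singular set consists of the $r+1$ coordinate sections, and each of them is non-degenerate of codimension $r$.
\end{lemma}
\begin{proof}
The generators commute. We have $\gamma_*v=v$, and \eqref{eq:eigen} gives
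\[
\gamma_*w=w+\pi\sum_lB_l(w,\bar\gamma)\,z_l\partial_{z_l}=w+\pi B_0(w,\bar\gamma)\,v.
\]
So the foliation descends. Its codimension is $d-s-1=q$.

The numbers $0,\lambda_1,\dots,\lambda_r$ are distinct. Hence $v$ vanishes on $\PP^r$ only at the $r+1$ coordinate points, where its linear part is invertible. As $r\geq2$, the generators are independent outside a set of codimension at least two, so the sheaf they generate is saturated.
\end{proof}

\subsection{The residue}
We identify $Z$ with the section $\{z=0\}$. Consider the rational function
\[
R(z)=\frac{P(0,z)}{z_1\cdots z_r},
\]
which is homogeneous of degree $e$. It has a pole along $z_r=0$. Indeed, $r-1\geq j$, so $P(c_1,\dots,c_{r-1},0,\dots,0)\neq0$.

Let $\sigma_1,\dots,\sigma_m$ be the embeddings of $K$ into $\CC$, with $\sigma_1$ the inclusion, and put $\lambda^a=\sigma_a(\lambda)\in\CC^r$. For $p\in\CC^r$, let $D_p$ denote the derivative in the constant direction $p$, and let $\mathbf{1}=(1,\dots,1)$. We define
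\[
\Psi(p_1;p_2,\dots,p_m)=\big(D_{p_2}^s\cdots D_{p_m}^s\,D_{\mathbf{1}}^{\,e-ms}R\big)(p_1).
\]
This is a rational function with rational coefficients. It is polynomial in $p_2,\dots,p_m$ and symmetric in these vectors.

\begin{lemma}\label{lem:value}
$\Res_P(\F,Z)=s!\,\Delta_K^s\,\Psi(\lambda^1;\lambda^2,\dots,\lambda^m)$.
\end{lemma}
\begin{proof}
The foliation $\G$ on $Z$ is linear, so $y=0$, and $x_l=c_1(L_l)$. By Proposition \ref{prop:formula} and Taylor's formula,
\[
\Res_P(\F,Z)=\int_Z\exp\Big(\sum_lx_l\partial_{z_l}\Big)R\,(\lambda)=\big(f(\partial_z)R\big)(\lambda),\qquad f(t):=\int_Z\exp\Big(\sum_lt_lx_l\Big).
\]
In the coordinates given by a basis of $\Gamma$, the class $x_l$ is represented by $\frac i2\sum_{a,c}(B_l)_{ac}\,du_a\wedge d\bar u_c$. Therefore
\begin{equation}\label{eq:volume}
f(t)=\det\Big(\sum_lt_lB_l\Big)=\Delta_K^s\,\prod_{a=1}^m(\lambda^a\cdot t)^s\ (\mathbf{1}\cdot t)^{e-ms}.
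\end{equation}
The function $g=\Psi(\,\cdot\,;\lambda^2,\dots,\lambda^m)$ is homogeneous of degree $s$. Hence $(D^s_{\lambda^1}g)(\lambda^1)=s!\,g(\lambda^1)$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:realization}
Let $P$ have weight $d\geq q+2$, let $j(P)+1\leq r\leq q+1$, and let $K\subset\CC$ be a number field of degree at most $1+(q+1-r)/(d-q-1)$. Then there is a codimension $q$ foliation $\F$ on a projective $d$-manifold, all of whose singular components are non-degenerate of codimension $r$, with a component $Z$ such that
\[
\QQ\big(\Res_P(\F,Z)\big)=K.
\]
\end{theorem}
\begin{proof}
It remains to choose $\lambda$. Let $\Psi_a$ be the rational function on $(\CC^r)^m$ obtained from $\Psi$ by placing $p_a$ in the first slot and the other vectors in the remaining slots.

The residue lies in $K$, by the first claim of Theorem \ref{thm:bound}. Extend $\sigma_a$ to an automorphism of $\CC$. It permutes the vectors $\lambda^1,\dots,\lambda^m$ and sends $\lambda^1$ to $\lambda^a$. So Lemma \ref{lem:value} gives
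\[
\sigma_a\big(\Res_P(\F,Z)\big)=s!\,\Delta_K^s\,\Psi_a(\lambda^1,\dots,\lambda^m).
\]

Differentiating $R$ in a direction with non-zero last coordinate raises the order of its pole along $z_r=0$. Thus $\Psi_a$ has a pole along the hyperplane where the last coordinate of $p_a$ vanishes. On the other hand, $\Psi_c$ is polynomial in $p_a$ for $c\neq a$. Hence $\Psi_1,\dots,\Psi_m$ are pairwise distinct rational functions.

The image of $\OO_K^{\,r}$ in $(\CC^r)^m$ is the set of integral combinations of a complex basis, so it is Zariski dense. We can therefore choose $\lambda$, with distinct non-zero entries, at which the $\Psi_a$ take distinct values. The residue then has $m$ distinct conjugates, so it generates $K$.
\end{proof}

\begin{corollary}\label{cor:classification}
For $P\in\QQ[c_1,\dots,c_q]$ homogeneous of weight $d\geq q+2$, the following are equivalent:
\begin{enumerate}
\item $\Res_P(\F,Z)$ is rational for every non-degenerate component of every codimension $q$ foliation.
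\item The same holds for foliations on projective manifolds of dimension $d$.
\item Every monomial of $P$ is divisible by some $c_i$ with $i\geq2q+2-d$.
\end{enumerate}
\end{corollary}
\begin{proof}
Condition (3) says that $d+j\geq2q+2$, or equivalently that $1+(q-j)/(d-q-1)<2$. If it holds, Theorem \ref{thm:bound} shows that an irrational residue would have coefficients in $K_Z=\QQ$, which is absurd. So (3) implies (1), which implies (2). If (3) fails, we apply Theorem \ref{thm:realization} with $r=j+1$ and any quadratic field.
\end{proof}

\section{Examples}\label{sec:examples}

We end with some explicit values, computed from \eqref{eq:volume}.

\subsection{A non-real residue}
Take $q=2$, $P=c_1^4$, $r=2$, $K=\QQ(i)$ and $\lambda=(2i,1)$. Then $R=(z_1+z_2)^4/z_1z_2$ and $f(t)=-4(4t_1^2+t_2^2)$. We obtain a foliation by surfaces on a projective fourfold with
\[
\Res_{c_1^4}(\F,Z)=-160-120\,i.
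\]
By Corollary \ref{cor:classification}, $c_1^4$ is the only monomial of weight at least $4$ that has an irrational residue along a non-degenerate component when $q=2$. By Theorem \ref{thm:bound}, such a residue is always defined over a quadratic field.

\subsection{A cubic residue}
Take $q=3$, $P=c_1^5$, $r=2$, $K=\QQ(\theta)$ with $\theta^3=2$, and $\lambda=(\theta,1)$. Then $R=(z_1+z_2)^5/z_1z_2$ and $f(t)=-108(2t_1^3+t_2^3)$, so
\[
\Res_{c_1^5}(\F,Z)=-972\,(10+4\theta+\theta^2).
\]
For $q=3$ and non-degenerate components, $c_1^5$ is the only monomial of weight at least $5$ for which cubic fields occur. Quadratic fields occur precisely for $c_1^5$, $c_1^3c_2$, $c_1c_2^2$ and $c_1^6$. All other monomials of weight at least $5$ have rational residues.

\begin{thebibliography}{BM97}

\bibitem[BB72]{BB72}
P.~Baum and R.~Bott, \emph{Singularities of holomorphic foliations}, J. Differential Geom. \textbf{7} (1972), 279--342.

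\bibitem[BL04]{BL04}
C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, 2nd ed., Grundlehren Math. Wiss. \textbf{302}, Springer, 2004.

\bibitem[BM97]{BM97}
E.~Bierstone and P.~Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem[Bot67]{Bot67}
R.~Bott, \emph{A residue formula for holomorphic vector-fields}, J. Differential Geom. \textbf{1} (1967), 311--330.

\bibitem[CS26]{CS26}
M.~Corr\^ea and J.~Seade, \emph{The Baum--Bott rationality conjecture}, arXiv:2612.39149 (2026).

\bibitem[EI95]{EI95}
J.~Emsalem and A.~Iarrobino, \emph{Inverse system of a symbolic power, I}, J. Algebra \textbf{174} (1995), 1080--1090.

\end{thebibliography}

\end{document}
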